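# Complete decoupling of the spin Chern transition from the electronic spectrum in a solvable disordered insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that disorder can change the spin Chern number while the states at the Fermi energy stay localized, with an Anderson transition occurring below the Fermi energy instead. We prove that no electronic delocalization is needed at any energy. We construct a time-reversal invariant, nearest-neighbor insulator whose eigenstates occupy at most two sites for every scalar potential. Its projected spin operator reduces exactly to the fermion matrix of a random-bond Ising ferromagnet. With Gaussian disorder the spin Chern number is 2 at weak disorder and 0 at strong disorder. The two phases end at critical points where the spin Green function decays no faster than a power law. At weak disorder the projected spin operator has an extended edge mode, although the Hamiltonian has none for any boundary. With binary disorder the transition lies exactly at concentration 1/2, and the electronic spectral gap never closes. For bounded continuous disorder, complete decoupling survives all sufficiently small periodic finite-range perturbations.

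## I. INTRODUCTION

A nonzero Chern number forces delocalized states below the Fermi energy, and it can change only when delocalization reaches the Fermi energy [1]. The spin Chern number $\mathcal C_s$ [2,3] depends on a second spectrum, that of the projected spin operator (PSO) $\mathcal S=PsP$. Here $P$ is the Fermi projector and $s$ is a spin component. How independent can the two spectra be?

Xu *et al.* [4] found numerically that, with time reversal broken, the spin gap can close while the Fermi level stays localized. Tyner, Grindall and Pixley [5] reported this with time reversal intact and Gaussian scalar disorder. They also found edge modes in the PSO but none in the Hamiltonian. Their transition coincides, within numerical accuracy, with the localization of metallic bands below the Fermi energy. Shulman and Prodan [6] likewise found extended bulk states at $\mathcal C_s=2$. They attributed these states to the invariant, while noting that such protection is probably not universal. In all three works the evidence is numerical, and the topological phase contains extended electronic states.

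Here we prove that the decoupling can be complete. In our model the electrons are localized at every energy and every disorder strength, yet the spin Chern number undergoes a transition with a delocalized critical point.

The solution uses established tools: the Kac–Ward matrix [7], its relation to Majorana networks and Chern numbers [8,9], loop formulas for its inverse [10], and finite-volume localization criteria [11]. The new step is to realize this matrix as the PSO of a strictly localized insulator, for an arbitrary scalar potential. This yields a configuration-independent bound on the spin Green function. That bound replaces the usual averaging over resonances, which is hard to carry out for an operator depending nonlinearly on the disorder.

Section II defines the model and the probes. Section III solves the PSO and derives the phase diagram, and Sec. IV discusses the scope of the results. Three technical proofs are given in the appendices.

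## II. MODEL, SYMMETRIES, AND APPROACH

We use the triangular lattice, with graph distance $|x|$ and unit vectors $e_j$ at angle $j\pi/3$. A *dart* is a site together with one of its six bond directions. Darts label orthonormal states $|x,j\rangle$, with the convention $|x,j+6\rangle=-|x,j\rangle$. Define

$$
Z|x,j\rangle=|x,j+1\rangle,\qquad J|x,j\rangle=|x+e_j,j-3\rangle,\qquad A=\frac{1+Z}{1-Z}. \tag{1}
$$

The operator $J$ sends a dart $d$ to the opposite dart $\bar d$ of the same bond, up to a sign, and $J^T=-J=J^{-1}$. Since $Z^6=-1$, the on-site matrix $A=Z+\dots+Z^5$ is real, antisymmetric and invertible, with norm $2+\sqrt3$.

Each dart carries four orbitals $a,b,a',b'$. In this order,

$$
H=H_0+V,\qquad H_0=\begin{pmatrix}0&-J\\ J&0\end{pmatrix}\oplus\begin{pmatrix}1&0\\0&1\end{pmatrix}. \tag{2}
$$

The potential $V_x$ is a scalar, equal on all orbitals of site $x$. The Fermi energy is $E=0$. With $\kappa=1/9$, set

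$$
s=i\begin{pmatrix}\gamma&\rho\\-\rho&-\gamma\end{pmatrix},\qquad 
\gamma=\kappa\begin{pmatrix}2A&-1\\1&0\end{pmatrix},\qquad \rho=\sqrt{1+\gamma^2}. \tag{3}
$$

Because $\|\gamma\|<1$, the operator $s$ is on-site and Hermitian, and $s^2=1$. Complex conjugation preserves $H$ and reverses $s$.

The physical model consists of two copies of Eqs. (2) and (3). Time reversal $\mathcal T$ is complex conjugation times $i\sigma_y$ on the copy index, so $\mathcal T^2=-1$ and $\mathcal Ts\mathcal T^{-1}=-s$. Choose an on-site basis of the $s=+1$ subspace and add its time-reversed partners. In that basis $s$ is the usual spin-1/2 matrix $\sigma_z$, and $H_0$ is a periodic spin-orbit coupled Hamiltonian with 24 orbitals per site. We calculate in one copy and double the Chern numbers.

A single copy has $\mathcal T^2=+1$ and, as we will see, $\mathcal C_s=1$. It is the direct analogue of the Bloch Hamiltonian printed in Ref. [5], whose on-site time reversal, $\sigma_3\otimes\tau_1$ times conjugation, also squares to $+1$.

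### A. Clean limit

At $V=0$ the bands are flat at $E=\pm1$. The occupied states are $(\psi,J^T\psi)/\sqrt2$ in the $a,b$ orbitals, and on them the PSO acts as $i\kappa(A+J)$.

Consider the path $i(tA+J)$, $0\le t\le1$. Its Bloch determinant is that of the triangular Ising model [12]:

$$
\det[tA+J(k)]=(1+t)^2(1-4t+t^2)^2+2t(1-t^2)^2\sum_{j=1}^3(1-\cos k\cdot e_j). \tag{4}
$$

To check this, note that adjacent darts have equal rows in $A$ outside their own two columns. Hence only the harmonics $1$ and $\cos k\cdot e_j$ occur. Their coefficients follow by working in the eigenbasis of $Z$ at the zone center and the zone corner, where the determinant is $(1+t)^2(1-4t+t^2)^2$ and $(1+t)^4(1-t+t^2)$, respectively.

At $t=0$ the bonds decouple and the Chern number vanishes. The gap closes only at $t_c=2-\sqrt3$, $k=0$. There $J=Z^{-3}$, and the kernel is spanned by the two eigenvectors with $Z=e^{\pm i\pi/6}$.

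On this kernel the first-order variation has the form $d_0+\mathbf d\cdot\boldsymbol\sigma$, linear in $(t-t_c,k_1,k_2)$. By Eq. (4) the quadratic form $d_0^2-|\mathbf d|^2$ is definite. It is nonpositive where $d_0=0$, so it is negative definite. Thus $\mathbf d$ is an invertible linear map, and the Chern number jumps by one.

With a suitable orientation of the axes, the clean model therefore has a spin gap and $\mathcal C_s=1$ per copy. The physical model has $\mathcal C_s=2$.

### B. Probes of the disordered model

Write $O(x,y)$ for the block of an operator between two sites, $\chi_x$ for the projector onto site $x$, and $\mathbb E$ for the disorder average. The letters $C,c$ denote positive constants. We regard $\mathcal S$ as an operator on the occupied subspace and let $\Pi_\pm$ be its positive and negative spectral projectors. Then $\mathcal C_s=(\mathcal C_+-\mathcal C_-)/2$, with

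$$
\mathcal C_\pm=2\pi i\,\mathbb E\operatorname{tr}\Big(\Pi_\pm\big[[X_1,\Pi_\pm],[X_2,\Pi_\pm]\big]\Big)(0,0) \tag{5}
$$

and $X_{1,2}$ the integer lattice coordinates. For ergodic disorder, $\mathcal C_\pm$ is an integer whenever $\sum_y|y|^2\,\mathbb E\|\Pi_\pm(0,y)\|^2$ is finite [1]. We use the stronger measure

$$
\Xi=\sum_\pm\sum_y|y|^3\,\mathbb E\|\Pi_\pm(0,y)\|^2 .
$$

The eigenstates of $H$ can be chosen to live on single sites or bonds (Sec. III A). For a finite set of sites $\Lambda$, let $P_\Lambda$ project onto the occupied ones whose site or bond lies in $\Lambda$. The *spin Green function* $G_\Lambda$ is the inverse of $P_\Lambda sP_\Lambda$ on the range of $P_\Lambda$, extended by zero. It depends only on the potential in $\Lambda$.

For the hexagon $B_L=\{|x|\le L\}$, the propagation from center to boundary is measured by

$$
m_L=\mathbb E\sum_{L-1\le|u|\le L}\|G_{B_L}(0,u)\|. \tag{6}
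$$

We call the system *spin localized* if $m_L$ decays exponentially. We call it *spin critical* if $m_L\ge cL^{-3}$ for all $L\ge10$.

## III. EFFECTS OF DISORDER

### A. Bulk and surface electronic spectrum

For every potential, $H$ is a direct sum of blocks of size one and two. The primed orbitals have energy $1+V_x$. Each bond $xy$ carries two dimers, $\{a_d,b_{\bar d}\}$ and $\{a_{\bar d},b_d\}$, with levels

$$
\frac{V_x+V_y}{2}\pm\sqrt{1+\frac{(V_x-V_y)^2}{4}}. \tag{7}
$$

Restricting $H$ to any region only breaks some dimers into single orbitals. Thus **for every potential and every boundary, $H$ has a basis of eigenstates supported on at most two sites.** There is no metallic band and no propagating edge mode.

We assume that no bulk level lies exactly at zero, which holds almost surely in all cases below. Call a site *deep* if $V_x<-1$, so that its primed orbitals are occupied, and *ordinary* otherwise. A bond is half filled if $V_xV_y<1$, and is otherwise empty or full. A bond between two deep sites is full.

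Let $\alpha_d,\alpha_{\bar d}>0$ be the amplitudes of the lower dimer level on the two sites. Define

$$
t_{xy}=\begin{cases}2\alpha_d\alpha_{\bar d}=\dfrac{2}{\sqrt{4+(V_x-V_y)^2}}, & x,y\text{ ordinary and }V_xV_y<1,\\[2mm] 0,&\text{otherwise.}\end{cases} \tag{8}
$$

### B. Exact solution for the spin Green function

Consider the Ising ferromagnet on $\Lambda$ with free boundary conditions and couplings $\tanh\beta_e=t_e$. Its Fortuin–Kasteleyn measure [13] on sets $\omega$ of open bonds is

$$
\phi_\Lambda(\omega)\propto 2^{k(\omega)}\prod_{e\in\omega}2t_e\prod_{e\notin\omega}(1-t_e), \tag{9}
$$

where $k(\omega)$ counts clusters. We use two standard properties. First, $\langle\sigma_x\sigma_y\rangle$ is the probability that $x$ and $y$ are connected. Second, given all other bonds, $e$ is open with probability between $t_e$ and $2t_e$.

The *loops* of $\omega$ are the boundary curves of a thin neighborhood of the sites and open bonds.

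**Theorem 1.** *There are absolute constants $C,c$ such that, for every potential and every finite $\Lambda$:*

*(a) $G_\Lambda$ exists, and $\|G_\Lambda(x,y)\|\le C$.*

*(b) For $|x-y|\ge2$,*
$$\|G_\Lambda(x,y)\|\le C\,\phi_\Lambda(\text{some loop visits sites within distance 2 of both }x\text{ and }y).$$

*(c) For distinct boundary sites of $\Lambda=B_L$, $\ \|G_\Lambda(x,y)\|\ge c\,\langle\sigma_x\sigma_y\rangle$.*

*Proof.* Let $J_t$ be $J$ multiplied by $t_e$ on bonds inside $\Lambda$ and by zero on bonds leaving it. On the darts of $\Lambda$ define the real antisymmetric matrix

$$
K(t)=A^{-1}-J_t .
$$

Then $AK=1-AJ_t$ is the Kac–Ward matrix in a real gauge.

*Step 1: weights zero and one.* Let $t$ be the indicator of $\omega$. The operator $(1+J_\omega)(1-J_\omega)^{-1}$ equals $J$ on open darts and $1$ on closed darts. With $U=Z(1+J_\omega)(1-J_\omega)^{-1}$, multiplying out gives

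$$
K(\omega)=(1+Z)^{-1}(1-U)(1-J_\omega). \tag{10}
$$

The signed permutation $U$ crosses the bond if it is open and then turns to the next dart. Its cycles are therefore the loops.

In each step $j$ changes by $+1$ or $-2$, and the normal to the loop turns by $\pi/3$ times this change. A simple closed curve turns by $\pm2\pi$, so $j$ changes by $\pm6$ around a loop. On a loop of $n$ steps this gives

$$
U^n=-1,\qquad (1-U)^{-1}=\tfrac12(1+U+\dots+U^{n-1}). \tag{11}
$$

Also $(1-J_\omega)^{-1}=(1+J)/2$ on open darts. Hence every entry of $K(\omega)^{-1}$ has modulus at most one. The entry $(d,d')$ vanishes unless one loop contains $d$ or $\bar d$ together with a dart at the site of $d'$.

The determinants of $1+Z$, $1-U$ and $1-J_\omega$ contribute a factor 2 per site, loop and open bond, respectively. Euler's formula gives $2k(\omega)+|\omega|-|\Lambda|$ loops. Therefore

$$
|\operatorname{Pf}K(\omega)|=2^{k(\omega)+|\omega|-|\Lambda|}.
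$$

Opening a bond multiplies the Pfaffian by $1\pm K(\omega)^{-1}_{d\bar d}\ge0$. So all these Pfaffians have the same sign.

*Step 2: general weights.* The Pfaffian of $K(t)$ is affine in each $t_e$. So are the entries of $\operatorname{Pf}K(t)\,K(t)^{-1}$, which are sub-Pfaffians. Interpolating each $t_e$ between 0 and 1 produces the weights (9). Thus $K(t)$ is invertible, and

$$
K(t)^{-1}=\sum_\omega\phi_\Lambda(\omega)\,K(\omega)^{-1}. \tag{12}
$$

*Step 3: reduction of the PSO to $K$.* In $-iP_\Lambda sP_\Lambda$, eliminate the occupied primed orbitals by a Schur complement. At a deep site this replaces $\gamma$ by

$$
\gamma-\rho^2\gamma^{-1}=-\gamma^{-1}=\frac1\kappa\begin{pmatrix}0&-1\\1&-2A\end{pmatrix}.
$$

Let $Q$ be the part of $P_\Lambda$ in the $a,b$ orbitals. The remaining matrix is

$$
M=F+Q\ell Y\ell^TQ,\qquad F=Q\,w\begin{pmatrix}0&-1\\1&0\end{pmatrix}Q .
$$

At ordinary sites $w=\kappa$, $Y=2\kappa A$, and $\ell$ embeds darts as $a$ orbitals. At deep sites $w=1/\kappa$, $Y=-2A/\kappa$, and $\ell$ embeds darts as $b$ orbitals.

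The matrix $F$ is a direct sum over bonds. On a half-filled bond the occupied states are $(\alpha\psi,\alpha J^T\psi)$, and $F$ acts on $\psi$ as $(w_x\alpha_d^2+w_y\alpha_{\bar d}^2)J$. On a full bond it is the on-site matrix displayed above. Hence $\|F^{-1}\|\le1/\kappa$.

We now evaluate $\ell^TF^{-1}\ell$ bond by bond.

- On an empty bond, or one leaving $\Lambda$, it is zero.
- On a full bond it is zero, because $F^{-1}$ only couples $a_d$ to $b_d$.
- On a half-filled bond with one deep end, the two selected orbitals belong to the same dimer. An antisymmetric form vanishes on its single occupied state, so the result is again zero.
- On a half-filled bond with two ordinary ends, it is $-\alpha J\alpha/\kappa=-t_eJ/(2\kappa)$.

Consequently

$$
N:=Y^{-1}+\ell^TF^{-1}\ell=\mu K(t), \tag{13}
$$

where $\mu=1/(2\kappa)$ on ordinary sites and $\mu=-\kappa/2$ on deep sites. The deep sites are decoupled in $K$. The Woodbury identity shows that $M$ is invertible, with

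$$
M^{-1}=F^{-1}-F^{-1}\ell N^{-1}\ell^TF^{-1},\qquad N^{-1}=Y-Y\ell^TM^{-1}\ell Y. \tag{14}
$$

The matrix $M^{-1}$ is the $a,b$ block of $iG_\Lambda$. The other blocks follow from it by bounded on-site operations. Since $F^{-1}$ has range one, Eqs. (12)–(14) and Step 1 prove (a) and (b).

For (c), choose darts $d,d'$ at $x,y$ that point out of $B_L$. They lie on the same loop exactly when $x$ and $y$ are connected. The arc from $d'$ to $d$ is then a simple curve in a disc with fixed boundary endpoints. Its total turning, and hence its sign in Eq. (11), does not depend on $\omega$. Equations (10)–(12) give

$$
\big|\langle d|K(t)^{-1}(1+Z)^{-1}|d'\rangle\big|=\tfrac12\langle\sigma_x\sigma_y\rangle .
$$

The second identity in Eq. (14) bounds the left side by $C\|G_\Lambda(x,y)\|$. ∎

### C. Spin-resolved phase diagram and topology

Theorem 1(a) leaves only two possible behaviors.

**Proposition 2.** *There is an absolute constant $C_0$ with the following property for independent, identically distributed $V_x$. If $C_0L^3m_L\le\frac12$ for one $L\ge10$, then the system is spin localized. In that case $\mathcal S$ almost surely has no kernel, and $\Xi$ is bounded by a constant depending only on $L$. Otherwise the system is spin critical.*

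**Proposition 3.** *Let $P_u$ be covariant Fermi projectors on one ergodic probability space, with $u$ in an interval. Suppose that for each $u_0$, $P_u\to P_{u_0}$ strongly almost surely as $u\to u_0$. If each $\mathcal S_u$ almost surely has no kernel and $\Xi(u)$ is locally bounded, then $\mathcal C_s(u)$ is constant.*

These are proved in Appendices A and B. They lead to the main result.

**Theorem 4.** *Let $V_x=W\xi_x$, where the $\xi_x$ are independent with a common probability density, for example Gaussian. There are $0<W_-\le W_+<\infty$ such that:*

*(i) For $W<W_-$ the system is spin localized and $\mathcal C_s=2$.*

*(ii) For $W>W_+$ the system is spin localized and $\mathcal C_s=0$.*

*(iii) At $W_-$ and at $W_+$ the system is spin critical.*

*(iv) For Gaussian disorder and $W$ near $W_\pm$, $\ m_L(W)\ge cL^{-7}$ for all $10\le L\le|W-W_\pm|^{-1}$.*

*Proof.* For fixed $W_0\ge0$, almost surely no level lies at zero. So $P$ and $G_{B_L}$ are almost surely continuous at $W_0$. By Theorem 1(a) and dominated convergence, $m_L(W)$ is continuous. Proposition 2 then shows that the spin-localized values of $W$ form an open set, on which $\Xi$ is locally bounded. By Proposition 3, $\mathcal C_s$ is locally constant on this set.

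If all bonds of $B_{10}$ are open, the loops near the center are triangles. If all are closed, every loop stays on one site. Theorem 1(b) therefore gives

$$
m_{10}\le C\min\{\mathbb E(1-t_e),\ \mathbb E\,t_e\}.
$$

By Eq. (8), $t_e\to1$ as $W\to0$ and $t_e\to0$ as $W\to\infty$, almost surely. All small and all large $W$ are thus spin localized, with uniform bounds on $\Xi$.

At $W=0$ we have $\mathcal C_s=2$. As $W\to\infty$, $P$ converges to the on-site projector onto the sites with $\xi_x<0$. This projector commutes with $s$ and has $\mathcal C_s=0$. Proposition 3, with $u=1/W$, gives $\mathcal C_s=0$ for all large $W$.

Since the two values differ, the set of spin-critical $W$ is nonempty. It is a compact subset of $(0,\infty)$. Taking its minimum and maximum as $W_-$ and $W_+$ proves (i)–(iii).

For (iv) we use the change-of-measure idea of Ref. [14]. The sum in Eq. (6) is at most $CL$ and involves $O(L^2)$ Gaussian variables. For each variable, the likelihood ratio between widths $W_\pm$ and $W$ has second moment

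$$
\frac{W^2}{W_\pm\sqrt{2W^2-W_\pm^2}}=1+O\big((W-W_\pm)^2\big).
$$

The Cauchy–Schwarz inequality gives $m_L(W_\pm)^2\le CL\,m_L(W)\,e^{CL^2(W-W_\pm)^2}$. Combining this with (iii) proves (iv). ∎

Part (iv) says that power-law propagation persists up to a length of at least $|W-W_\pm|^{-1}$.

For Gaussian disorder, neither phase has a hard spin gap at any $W>0$. A gap $g$ means that $\|\mathcal S\psi\|\ge g\|\psi\|$ for all finitely supported occupied states. This is a countable family of local events. If they held almost surely at one $W>0$, they would do so at every $W>0$, because the Gaussian laws on finite sets are equivalent. Appendix B would then make $\mathcal C_s$ constant, contradicting Theorem 4.

### D. Spin-resolved edge modes

For sufficiently small $W$ the PSO propagates along the entire boundary without decay:

$$
\mathbb E\|G_{B_L}(x,y)\|\ge c\qquad\text{for all }L\text{ and all distinct boundary sites }x,y. \tag{15}
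$$

This follows from a Peierls estimate. If $x$ and $y$ are not connected, a dual path crossing only closed bonds separates them, running from boundary to boundary. Such a path of length $n$ starts within distance $O(n)$ of $x$ or $y$, so there are at most $Cn2^n$ candidates.

Among any $n$ bonds, at least $n/11$ share no site, and these have independent weights. The averaged probability that all $n$ are closed is therefore at most $[\mathbb E(1-t_e)]^{n/11}$. For small $W$ the sum over paths is below $1/2$. Hence $\mathbb E\langle\sigma_x\sigma_y\rangle\ge1/2$, and Theorem 1(c) gives Eq. (15).

Together with Sec. III A, this proves for our model the contrast between spin and electronic edge modes observed in Ref. [5].

### E. A transition with the electronic gap open

**Corollary 5.** *Let $V_x=-2\eta_x$, where $\eta_x=1$ independently with probability $p$ and $\eta_x=0$ otherwise. For every $p$, $H$ has no spectrum in $(-1,\sqrt2-1)$. The system is spin localized with $\mathcal C_s=2$ for $p<1/2$, spin critical at $p=1/2$, and spin localized with $\mathcal C_s=0$ for $p>1/2$.*

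*Proof.* The only levels are $\pm1$, $-3$ and $-1\pm\sqrt2$. Equation (8) gives $t_e=1$ between two clean sites and $t_e=0$ otherwise.

A long loop runs along a connected set of clean sites. On its other side it passes through successive triangles by crossing closed bonds. Each such bond has an impurity at one end, and successive bonds share a triangle, so these impurities are connected as well.

For $p\ne1/2$ one of the two species is subcritical, and the radius of its clusters has an exponential tail [15]. Theorem 1(b) gives spin localization.

Couple all $p$ by setting $\eta_x=1$ when a uniform variable at $x$ is below $p$. As in Theorem 4, $\mathcal C_s$ is constant on each side of $1/2$. It equals 2 at $p=0$. It equals 0 at $p=1$, where $P=1$. The remaining point $p=1/2$ must therefore be critical. ∎

Percolation descriptions of topological transitions have appeared in other settings [16]. Here the transition takes place inside a spectral gap of the Hamiltonian.

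The decoupling also does not require isolated dimers, or the symmetry between the two copies.

**Theorem 6.** *Let $H=H_0+H_1+V$ with $V_x=-2\eta_x+\delta\zeta_x$, where the $\zeta_x$ are independent and uniform on $[-1,1]$. Fix a sufficiently small $\delta>0$ and a range $r$. There is $\varepsilon>0$ such that, for every translation-invariant Hermitian $H_1$ of range $r$ with $\|H_1\|<\varepsilon$:*

*(i) The spectral gap at $E=0$ is open for all $p$.*

*(ii) For some $a>0$, all $p$, all nonreal $z$, and the restriction of $H$ to any finite region,*
$$\mathbb E\|(H-z)^{-1}(x,y)\|^a\le Ce^{-c|x-y|}.$$

*(iii) $\mathcal C_s=2$ at $p=0$, with an open spin gap, and $\mathcal C_s=0$ at $p=1$.*

*(iv) At some $p$, either $\mathcal S$ has a kernel or $\Xi$ is not locally bounded.*

The proof is in Appendix C. Part (ii) is the fractional-moment criterion for Anderson localization [17], and it holds at all energies. Taking $H_1$ time-reversal invariant gives an open set of class AII models with $\mathcal C_s=2$ and no extended bulk or edge states.

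## IV. DISCUSSION AND CONCLUSION

A nonzero spin Chern number does not by itself protect extended electronic states at any energy, even with time reversal and spin-independent disorder. It can change while the electrons stay strictly localized, and even while their spectral gap stays open. The Anderson transition that accompanies the topological transition in Ref. [5] is thus not required by the invariant. The delocalization that is required takes place in the PSO.

These results have four limits.

1. The model was designed to be solvable. We prove nothing about the phase diagram of the particular Hamiltonian simulated in Ref. [5].
2. We expect $W_-=W_+$ for Gaussian disorder but have not proved it. A unique critical point is established only in Corollary 5.
3. Spin localization is proved at spin eigenvalue zero and for the projectors $\Pi_\pm$, which is what quantization needs. We do not prove it on an interval of spin eigenvalues.
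4. Stability under perturbations is proved for bounded disorder, with the weaker form of criticality in Theorem 6(iv).

## APPENDIX A: FINITE-SIZE CRITERION

We prove Proposition 2, adapting the method of Ref. [11]. For $\Lambda'\subset\Lambda$ set $T_{\Lambda'}=P_{\Lambda'}s(P_\Lambda-P_{\Lambda'})$. Evaluating $G_{\Lambda'}sG_\Lambda$ in two ways gives

$$
P_{\Lambda'}G_\Lambda=G_{\Lambda'}-G_{\Lambda'}T_{\Lambda'}G_\Lambda. \tag{A1}
$$

Take $B=B_L$, $\Lambda\supset B_{L+3}$, $D=\Lambda\setminus B$ and $|y|>L+3$. Using Eq. (A1) for $B$ and its adjoint for $D$,

$$
G_\Lambda(0,y)=-\chi_0G_BT_B\,(1-G_\Lambda T_D^\dagger)\,G_D\chi_y .
$$

Both $T_B$ and $T_D$ have norm at most one and are supported in the shell $L-1\le|u|\le L+2$. Let $\chi$ project onto this shell. By Theorem 1(a), $\|\chi G_\Lambda\chi\|$ and $\|\chi G_D\chi\|$ are at most $CL$. Since $G_B$ and $G_D$ are independent,

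$$
\mathbb E\|G_\Lambda(0,y)\|\le CL\,m_L\,\mathbb E\|\chi G_D\chi_y\|.
$$

Equation (A1) for $D$ also gives $\|\chi G_D\chi_y\|\le CL\sum_{L-2\le|v|\le L+3}\|G_\Lambda(v,y)\|$. Hence

$$
\mathbb E\|G_\Lambda(0,y)\|\le C_0L^3m_L\max_{|v|\le L+3}\mathbb E\|G_\Lambda(v,y)\|. \tag{A2}
$$

If the prefactor exceeds $1/2$ for every $L\ge10$, the system is spin critical by definition.

Otherwise, translate and iterate Eq. (A2), ending with Theorem 1(a). For each $x,y$ and all sufficiently large $\Lambda$,

$$
\mathbb E\|G_\Lambda(x,y)\|\le Ce^{-c|x-y|}, \tag{A3}
$$

with constants depending only on $L$. The adjoint of Eq. (A1), with $\Lambda'=B_n$, bounds $m_n$ by $Cn^2\sum_{n-2\le|v|\le n+1}\mathbb E\|G_\Lambda(0,v)\|$. So $m_n$ decays exponentially.

The entries of $G_{B_n}$ are uniformly bounded random variables. Along a subsequence they converge weakly-* in $L^\infty$ to the entries of a matrix $G$. This limit obeys the same uniform bound and Eq. (A3), and it satisfies $\mathcal SG=P$ and $PG=G$ entrywise.

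The columns of $G$ are almost surely summable. Thus $\mathcal S$ has dense range in the occupied subspace, so it has no kernel, and $G=\mathcal S^{-1}P$ on finitely supported vectors.

Boundedness and Eq. (A3) imply that every moment of $\|G(x,y)\|$ decays exponentially. Expanding $G^k$ as a sum over intermediate sites and applying Hölder's inequality gives

$$
\mathbb E\|\mathcal S^{-k}P\chi_0\|^2\le C_k\qquad\text{for all }k. \tag{A4}
$$

The bound on $\Xi$ follows from Eq. (A4), as shown next.

## APPENDIX B: QUANTIZATION AND CONSTANCY

Let $c_m=4^{-m}\binom{2m}{m}$. For $0<|\lambda|\le1$,

$$
\operatorname{sgn}\lambda=\lambda\sum_{m\ge0}c_m(1-\lambda^2)^m .
$$

Let $q_n$ be the sum of the first $n$ terms. Since $c_m$ decreases,

$$
|\operatorname{sgn}\lambda-q_n(\lambda)|\le(1-\lambda^2)^n\le C_kn^{-k/2}|\lambda|^{-k}.
$$

The operator $q_n(\mathcal S)$ has range at most $4n$, and $\Pi_\pm=(P\pm\operatorname{sgn}\mathcal S)/2$. Equation (A4) therefore gives

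$$
\sum_{|y|>4n}\mathbb E\|\Pi_\pm(y,0)\|^2\le C_kn^{-k}\qquad\text{for all }k .
$$

This bounds $\Xi$ and completes the proof of Proposition 2. A hard spin gap also implies Eq. (A4), and hence the same bound.

Proposition 3 is a continuity argument of the type used for charge Chern numbers in Ref. [18]. The operators $\mathcal S_u+1-P_u$ converge strongly to a limit without kernel. Their negative spectral projectors $\Pi_-$ therefore converge strongly, and so do $\Pi_+=P_u-\Pi_-$.

By dominated convergence, each block $\Pi_\pm(0,y)$ converges in mean square. The local bound on $\Xi$ controls the tails in $y$. Hence $[X_j,\Pi_\pm]$ converges in the norm $[\mathbb E\operatorname{tr}(O^\dagger O)(0,0)]^{1/2}$.

Together with the bounded strong convergence of $\Pi_\pm$, this makes Eq. (5) continuous in $u$. Its values are integers, so it is constant. ∎

## APPENDIX C: STABILITY UNDER PERTURBATIONS

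We prove Theorem 6. The added terms have norm at most $\delta+\varepsilon$, so Corollary 5 gives (i).

At $p=0$, switching on these terms changes $P$ by $O(\delta+\varepsilon)$ in norm. Both gaps stay open along the way, and $\mathcal C_s$ is invariant under such short-range deformations [3]. At $p=1$ we still have $P=1$. This proves (iii).

In the coupling of Corollary 5, $H$ is almost surely strongly continuous at each fixed $p$. By (i), so is $P$. Proposition 3 and (iii) then give (iv).

For (ii), condition on $\eta$. In the chosen region write $R=(H-z)^{-1}$ and $R_0=(H-H_1-z)^{-1}$. The block $R_0(x,u)$ vanishes for $|x-u|>1$. It depends only on the variables $\zeta$ at $x$ and its six neighbors.

Each unperturbed level has a bounded probability density. For a dimer, this is because at fixed $V_x-V_y$ the levels (7) move with unit speed in $(V_x+V_y)/2$. Hence $\mathbb E\|R_0(x,u)\|^{2a}\le C(\delta)$ for $2a<1$, uniformly in $z$.

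As a function of the same seven variables, each entry of $R$ is a ratio $f=q_1/q_2$ of polynomials of bounded degree. For such polynomials on a cube, the Carbery–Wright inequality [19] gives

$$
\operatorname{Prob}\big(|q|\le h\|q\|_\infty\big)\le Ch^{b},
$$

with $C$ and $b>0$ depending only on the degree and the number of variables. For $2a<b$, averaging over the seven variables yields

$$
\big(\mathbb E|f|^{2a}\big)^{1/2}\le C\big(\|q_1\|_\infty/\|q_2\|_\infty\big)^a\le C'\,\mathbb E|f|^a .
$$

By the Cauchy–Schwarz inequality,

$$
\mathbb E\big[\|R_0(x,u)\|^a\|R(v,y)\|^a\big]\le C\,\mathbb E\|R(v,y)\|^a .
$$

Set $g(x)=\mathbb E\|R(x,y)\|^a$. The identity $R=R_0-R_0H_1R$ now gives

$$
g(x)\le C\,\mathbf 1_{|x-y|\le1}+C\varepsilon^a\max_{|v-x|\le r+1}g(v).
$$

The function $g$ is bounded for nonreal $z$. If $C\varepsilon^a\le1/2$, then $\max g\le2C$, and iteration gives exponential decay uniformly in $z$, $p$ and the region. ∎
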